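# Almost special representations and nilpotent coadjoint orbits

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Fix an irreducible root system $R$. Write $W$ for its Weyl group and $\hat W$ for the set of irreducible representations of $W$. For $E\in\hat W$, let $b_E$ be the lowest degree in which $E$ occurs in the symmetric algebra of the reflection representation.

A family $c\subset\hat W$ comes with a finite group $\Gamma_c$ and an imbedding $c\subset M(\Gamma_c)$, see [L84]. Here $M(\Gamma)$ consists of the conjugacy classes of pairs $(x,\sigma)$, with $x\in\Gamma$ and $\sigma$ an irreducible representation of the centralizer of $x$. Let $Con_c$ be the set of representations carried by the left cells of $c$ ([L82], [L86]). Put $Con_c^+=Con_c\cup\{\mathrm{Ind}_1^{\Gamma_c}(1)\}\subset\mathbf C[M(\Gamma_c)]$. This differs from $Con_c$ only when $|c|\in\{2,4,11,17\}$.

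The main result of Lusztig's paper [L24] provides a subset $\mathcal A_c\subset c$ and a bijection $\mathcal A_c\to Con_c^+$, $E\mapsto\rho_E$, such that $E$ has a nonzero coefficient in $\rho_E$. The members of $\mathcal A_c$ are called *almost special*.

The construction uses the new basis of [L19], which labels each member of $c$ by a pair of subgroups $\Gamma'\triangleleft\Gamma''$ of $\Gamma_c$. The members with a given $\Gamma'$, up to conjugacy, form a *list*. The almost special member $E$ of a list is the one with the largest $\Gamma''$, and $\rho_E$ is the basis element labelled by $(\Gamma',\Gamma')$. We denote this list by $L_E$. (When $Con_c^+\ne Con_c$, one list of [L24] has an extra entry outside $c$, which we discard.)

In this paper we sharpen Lusztig's result and show that its objects come from the Springer correspondence for the coadjoint representation in characteristic 2. If $R$ is not simply laced, the imbedding $c\subset M(\Gamma_c)$ has two versions, exchanged by passing from $R$ to $R^\vee$. The version belonging to $R$ is specified in 1.2 and 2.1.

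**Theorem 0.2.** *Let $E\in\mathcal A_c$.*

(a) *The coefficient of $E$ in $\rho_E$ is $1$. Any member of $c$ occurring in $\rho_E$ lies either in $L_E$ or in a list $L_{E'}$ with $b_{E'}<b_E$.*

(b) *Every $E'\in L_E-\{E\}$ satisfies $b_{E'}>b_E$.*

By (a), the matrix of coefficients of $\mathcal A_c$ in $Con_c^+$ is unitriangular. Hence $E\mapsto\rho_E$ is the only bijection with the property stated in 0.1. Part (b) was observed for $|c|=17$ in [L24, 2.4] and stated there as an expectation for all $c$.

**0.3.** We define two kinds of subsets of $\hat W$ without using the new basis.

Let $W'$ be a reflection subgroup, and suppose that $E'\in\hat W'$ occurs exactly once in degree $b_{E'}$. Special representations have this property. The truncated induction $j_{W'}^W(E')$ is the unique constituent of the induced representation with $b$-invariant $b_{E'}$. It has the same property, and $j$ is transitive. Set
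$$\mathcal J(R)=\{j_{W(R')}^W(E');\ R'^\vee\text{ a closed subsystem of }R^\vee,\ E'\text{ special}\}.$$

Let $G$ be the simply connected group of type $R$ over an algebraically closed field of characteristic $p\ge0$, with Lie algebra $\mathfrak g$. For $\xi\in\mathfrak g^*$, let $\mathcal B_\xi$ be the variety of Borel subgroups whose Lie algebra is killed by $\xi$. One calls $\xi$ nilpotent if $\mathcal B_\xi\neq\emptyset$. Let $A(\xi)$ be the group of components of the stabilizer of $\xi$. Springer theory is available for $\mathfrak g^*$ in every characteristic ([X09a], [X17]). The top cohomology of $\mathcal B_\xi$ decomposes under $A(\xi)\times W$ as
$$H^{top}(\mathcal B_\xi)=\bigoplus_\phi\phi\otimes E_{\xi,\phi},$$
where each $E_{\xi,\phi}$ is irreducible or zero. Each $E\in\hat W$ arises from a unique orbit of pairs $(\xi,\phi)$. We have $E_{\xi,1}\ne0$ and

(a) $\quad b_{E_{\xi,1}}=\dim\mathcal B_\xi=(|R|-\dim G\xi)/2$.

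Let $\mathfrak S_p=\mathfrak S_p(R)$ be the set of all $E_{\xi,1}$. It is in bijection with the set of nilpotent coadjoint orbits.

Finally, let $\mathcal A'$ be the union of the sets $\mathcal A_c$, with the nonspecial member of each two-element family removed. The removed representations are $512_{12}$ in type $E_7$ and $4096_{12},4096_{27}$ in type $E_8$.

**Theorem 0.4.** *We have $\mathcal A'=\mathcal J(R)=\bigcup_p\mathfrak S_p$. This set equals $\mathfrak S_2$, except in type $E_8$, where it is $\mathfrak S_2\sqcup\{175_{12}\}$ and $175_{12}\in\mathfrak S_3$.*

**Theorem 0.5.** *Let $R$ be of classical type and let $p=2$. Let $E=E_{\xi,1}$ be almost special, with label $(\Gamma',\Gamma'')$.*

(a) *$L_E=\{E_{\xi,\phi};\ \phi\in\mathrm{Irr}\,A(\xi)\}$.*

(b) *$\rho_E\cong H^{top}(\mathcal B_\xi)\oplus\rho'$, where each constituent of $\rho'$ is attached to an orbit of dimension greater than $\dim G\xi$.*

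(c) *$A(\xi)$ is isomorphic to $\Gamma''/\Gamma'$. In particular $A(\xi)\cong\Gamma_c$ if $E$ is special.*

**Corollary 0.6.** *Let $\rho$ be a left cell representation of $W$. Among its constituents in $\bigcup_p\mathfrak S_p$, exactly one has maximal $b$-invariant, and it has multiplicity one. The resulting map from isomorphism classes of left cell representations to $\bigcup_p\mathfrak S_p$ is injective. It is surjective except in types $G_2,F_4,E_8$, where it misses only $2_1,12_4,4480_{16}$ respectively.*

*Outside these three types, left cell representations are therefore in canonical bijection with nilpotent coadjoint orbits in characteristic 2. The orbit attached to $\rho$ is the orbit $G\xi$ of smallest dimension such that $E_{\xi,1}$ occurs in $\rho$.*

For $|c|\ne2$ this follows from 0.2(a), 0.3(a) and 0.4, since $\mathrm{Ind}_1^{\Gamma_c}(1)$ corresponds to the special representation. For $|c|=2$ the only left cell representation is the sum of the two members of $c$, and exactly one of them lies in $\mathcal A'$.

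**0.7.** The closest earlier result is in [L24a]. For simply laced $W$, it shows that the representations attached to strata form a subset of $\mathcal A'$, in general a proper one. That paper also describes $\mathcal A'$ by inequalities in type $D$ and by tables in type $E$. Theorem 0.4 characterizes all of $\mathcal A'$, in every type. In type $D$, Theorem 0.5(c) identifies the group attached to a stratum in [L24a, 3.2] with a group of components.

In type $B$, triangularity of the matrix of constructible representations goes back to Leclerc and Miyachi [LM]; see also Jacon [J]. So the unitriangularity in 0.2(a) is not new in classical types. A different set in bijection with $Con_c$, the antispecial representations, is studied in [L26]. A relation between the groups $\Gamma'$ and components of Springer fibres in characteristic 0 is proved in [H].

The Springer correspondences used here were determined by Spaltenstein, Holt and Xue. Their description by iterated truncated induction, one prime at a time, is due to Lusztig [L09] for $\mathfrak g$ and to Xue [X12, §11] for classical $\mathfrak g^*$. What we add is their identification with the structure of [L24], and hence with left cells. The proofs are case by case. We do not prove an analogue of Theorem 0.5 in exceptional types.

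**0.8. Notation.** We write $[a,b]$ for an interval of integers, $\Delta$ for symmetric difference, and $\binom h2=h(h-1)/2$ for $h\in\mathbf Z$. Partitions are written in decreasing order and padded with zeros; $\alpha^*$ is the transpose of $\alpha$. In exceptional types, $N_b$ is a representation of dimension $N$ with $b$-invariant $b$.

## 1. Classical types

**1.1.** In type $A$ all families are singletons and all groups $A(\xi)$ act trivially on $H^{top}(\mathcal B_\xi)$. Theorems 0.2 and 0.4 are then clear. By classical type we mean from now on, and in Theorem 0.5, one of $B_n,C_n,D_n$.

Let $D=2d$. A *path* is a sequence of integers $H=(H_0,\dots,H_{D+1})$ with
$$H_0=1,\qquad H_{D+1}=0,\qquad |H_j-H_{j-1}|=1.$$
Put $H_{-1}=0$, and let $U(H)=\{j\in[0,D+1];\ H_j>H_{j-1}\}$. The map $H\mapsto U(H)$ identifies paths with the $(d+1)$-element subsets of $[0,D+1]$ containing $0$.

We have $H_j\equiv j+1\pmod2$. Let $H^0=(1,0,1,0,\dots,1,0)$. If $H$ is a path, so is $|H|=(|H_j|)$. Inequalities between paths are understood termwise.

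**1.2.** Let $W_n\supset W'_n$ be the Weyl groups of types $B_n,D_n$. Write $[\alpha,\beta]$ for the irreducible representations of $W_n$, with $[n,\emptyset]$ the unit representation. If $\alpha\ne\beta$, then $[\alpha,\beta]$ and $[\beta,\alpha]$ restrict to the same irreducible representation of $W'_n$. The restriction of $[\alpha,\alpha]$ is a sum of two *degenerate* representations. Each of these is special and is a family by itself. We set them aside until 1.8.

Fix $m\ge n$. The symbol of $(\alpha,\beta)$ has rows
$$Y=\{\beta_i+m-i;\ i\in[1,m]\},\qquad X=\begin{cases}\{\alpha_i+m+1-i;\ i\in[1,m+1]\}&\text{in types }B,C,\\ \{\alpha_i+m-i;\ i\in[1,m]\}&\text{in type }D.\end{cases}$$
A family $c$ is obtained by fixing $X\cup Y$ and $X\cap Y$, see [L84, 4.5, 4.6].

Put $\hat Y=Y\cup\{+\infty\}$ in type $B$, $\hat Y=Y\cup\{-\infty\}$ in type $C$, and $\hat Y=Y$ in type $D$. Let $\prec$ be the usual order in types $C,D$ and the opposite order in type $B$. Enumerate $X\Delta\hat Y$ as
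$$z_0\prec z_1\prec\dots\prec z_{D+1};$$
this defines the even number $D=2d$. In type $D$ we name the rows so that $z_0\in Y$. In the other types $z_0\in\hat Y$ automatically. The rule
$$U(H)=\{i;\ z_i\in\hat Y\}$$
gives a bijection $H\mapsto E_H$ from paths to $c$. The special representation is $E_{H^0}$.

Let $V_D$ be the $\mathbf F_2$-vector space with basis $e_1,\dots,e_D$. As in [L24, 1.15, 2.1], we have $M(\Gamma_c)=V_D$, and $\Gamma_c$ is spanned by the $e_j$ with $j$ odd. The vector $\sum v_je_j$ corresponds to the set obtained from $\{0,2,\dots,D\}$ by taking the symmetric difference with $\{j,j+1\}$ for each $j$ with $v_j=1$. It represents $E_H$ when this set is $U(H)$. The two enumerations in types $B$ and $C$ give the two versions mentioned in 0.1. We show:

(a) *The vector representing $E_H$ is $\sum_{j\in[1,D]}\binom{H_j}2e_j$.*

The set $\{i,i+1\}$ meets $[0,j]$ in an odd number of points only if $i=j$. Therefore
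$$v_j\equiv|U(H)\cap[0,j]|-|U(H^0)\cap[0,j]|=(H_j-H_j^0)/2=\lfloor H_j/2\rfloor\equiv\binom{H_j}2\pmod 2.$$

**1.3.** We recall the new basis. Let $S_D$ be the collection of sets $B$ of intervals $[a,b]\subset[1,D]$, with $a\equiv b\pmod2$, which satisfy two conditions.

$(P_0)$ Two distinct members of $B$ are either separated by at least one integer, or nested with no common endpoint.

$(P_1)$ If $j\in[a,b]\in B$ and $j\not\equiv a\pmod 2$, then $j$ belongs to a smaller member of $B$.

Call $[a,b]$ odd or even according to the parity of $a$. Let $f_j=f_j(B)$ be the number of members of $B$ containing $j$. Let $\langle B\rangle$ be the span of the vectors $\sum_{j\in I}e_j$, $I\in B$. Set $\epsilon(B)=\sum_j\binom{f_j+1}2e_j$. Let ${}^1B\in S_D$ be obtained by deleting the even maximal members of $B$. All maximal members of ${}^1B$ are odd [L24, 1.5].

We use the following results of [L19, 1.9, 1.13, 1.16] and [L24, 1.6, 1.18, 2.1].

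(a) The map $\epsilon:S_D\to c$ is bijective, and $\epsilon(B)\in\langle B\rangle\subset c$. The basis element attached to $B$ is the sum of the representations in $\langle B\rangle$. Its label satisfies $|\Gamma''/\Gamma'|=2^{d-|B|}$.

(b) The representations $\epsilon(B),\epsilon(B')$ are in the same list if and only if ${}^1B={}^1B'$. The almost special member of this list is $E=\epsilon({}^1B)$, and $|L_E|=2^{d-|{}^1B|}$.

(c) Each list $L_E$ contains exactly one $\epsilon(B)$ with $|B|=d$. The basis element attached to this $B$ is $\rho_E$.

**1.4.** For $B\in S_D$ and $j\in[0,D+1]$ define
$$H(B)_j=\begin{cases}f_j+1&\text{if $j$ is in an odd maximal member of }B,\\-f_j&\text{if $j$ is in an even maximal member of }B,\\ H_j^0&\text{if }f_j=0.\end{cases}$$
We show:

(a) *$H(B)$ is a path, $\epsilon(B)=E_{H(B)}$, and $H({}^1B)=|H(B)|$.*

By $(P_0)$, for each $j$ at most one member of $B$ ends at $j$ or begins at $j+1$. So $|f_{j+1}-f_j|\le1$, and $f_j=f_{j+1}$ only if $j$ and $j+1$ belong to the same members of $B$. In that case they belong to none, since otherwise the smallest member containing them would violate $(P_1)$.

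Thus if $[a,b]$ is a maximal member, $f$ moves by $\pm1$ at each step of $[a-1,b+1]$, and it vanishes at both ends. At these ends $H^0$ equals $1$ if $a$ is odd and $0$ if $a$ is even. So the formula defining $H(B)$ on $[a,b]$ remains valid on $[a-1,b+1]$. It follows that $H(B)$ is a path.

In all three cases $\binom{H(B)_j}2=\binom{f_j+1}2$. By 1.2(a) this gives $\epsilon(B)=E_{H(B)}$.

For the last assertion we need only consider $j$ in an even maximal member of $B$. If $f_j=1$, then $j$ is even by $(P_1)$, so $H({}^1B)_j=H^0_j=1$. If $f_j\ge2$, then $j$ is in an odd maximal member of ${}^1B$, so $H({}^1B)_j=(f_j-1)+1$. In both cases $H({}^1B)_j=f_j=|H(B)_j|$. This proves (a).

Combining (a) with 1.3(a),(b) gives:

(b) *$\mathcal A_c=\{E_P;\ P\ge0\}$, and the list of $E_P$ is $\{E_H;\ |H|=P\}$.*

**1.5.** Fix a path $P\ge0$. For $u\in U(P)$, let $u'$ be the least integer greater than $u$ with $P_{u'}=P_u-1$. Put $I_u=[u,u'-1]$, and let $\chi_u$ be its characteristic function. The pairs $\{u,u'\}$ form the usual noncrossing matching of $[0,D+1]$ attached to $P$, and $P=\sum_u\chi_u$.

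For signs $s=(s_u)_{u\in U(P)}$ with $s_0=1$, put $H^s=\sum_us_u\chi_u$. This is the path for which $U(H^s)$ contains $u$ when $s_u=1$ and $u'$ when $s_u=-1$. We show:

(a) *$\rho_{E_P}=\bigoplus_sE_{H^s}$.*

That constructible representations have this form is due to Lusztig [L82]. The point here is to determine which one corresponds to $E_P$.

Let $B=\{I_u;\ u\ne0\}$. These intervals have odd cardinality. They satisfy $(P_0)$ because the matching is noncrossing. If $j\in I_u$ and $j\not\equiv u\pmod 2$, then $P_j>P_u$, so $j$ is in a smaller interval. Thus $(P_1)$ holds, $B\in S_D$, and $|B|=d$.

On $I_0$ we have $f_j=P_j-1$. The maximal members $I_u$ of $B$ inside $I_0$ have $P_u=2$, so they are odd. Outside $I_0$ we have $f_j=P_j$. The maximal members there have $P_u=1$, so they are even. Hence $H(B)$ equals $P$ on $I_0$ and $-P$ elsewhere. In particular $|H(B)|=P$, and $H(B)$ is one of the $H^s$.

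By 1.3(c) and 1.4, $\rho_{E_P}$ is the sum of the members of $\langle B\rangle=\epsilon(B)+\langle B\rangle$. Adding $\sum_{j\in I_u}e_j$ changes $U(H)$ by the symmetric difference with $\{u,u'\}$, so it changes the sign $s_u$. This proves (a).

Clearly $|H^s|\le P$. Equality holds exactly when intervals that meet carry the same sign, that is, when $s$ is constant on the intervals inside each maximal $I_u$. The maximal $I_u$ are the maximal intervals on which $P>0$. So every path $H$ with $|H|=P$ equals $H^s$ for exactly one $s$. We obtain:

(b) *$\rho_{E_P}$ is the sum of the members of $L_{E_P}$, each taken once, and of representations $E_H$ with $|H|\le P$, $|H|\ne P$.*

**1.6.** Put $w_j=|z_{j+1}-z_j|\ge1$ and
$$Q(H)=\sum_jw_j\binom{H_j}2.$$
Here $j$ runs over $[1,D]$ in types $B,C$ and over $[0,D]$ in type $D$. Let $a_c$ be the $b$-invariant of the special member of $c$. We show:

(a) *$b_{E_H}=a_c+Q(H)$ in types $B,C$, and $b_{E_H}=a_c+\min(Q(H),Q(-H))$ in type $D$.*

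Recall that $b_{[\alpha,\beta]}=2\sum_i(i-1)(\alpha_i+\beta_i)+|\beta|$. In type $D$ one takes the smaller of $b_{[\alpha,\beta]}$ and $b_{[\beta,\alpha]}$; see [L79].

For an integer $t\ge0$, let $p_t,q_t$ be the numbers of entries of $X,Y$ which exceed $t$. Up to constants depending only on $m$, the sums $\sum_t\binom{p_t}2$, $\sum_t\binom{q_t}2$, $\sum_tq_t$ are $\sum(i-1)\alpha_i$, $\sum(i-1)\beta_i$, $|\beta|$. So, up to such a constant, $b_{[\alpha,\beta]}$ equals
$$\sum_t(p_t^2-p_t+q_t^2)=\sum_t\binom{p_t+q_t}2+\sum_t\binom{p_t-q_t}2.$$
The first sum on the right depends only on $c$.

Consider the $w_j$ values of $t$ with $\min(z_j,z_{j+1})\le t<\max(z_j,z_{j+1})$. For these, $p_t-q_t$ is $H_j$ in types $C,D$ and $1-H_j$ in type $B$. For the remaining $t$ it is $0$ or $1$, and it is $0$ in type $D$. Since $\binom{1-h}2=\binom h2$, the second sum is $Q(H)$. In type $D$, exchanging $\alpha$ and $\beta$ replaces $H$ by $-H$. Evaluating at $H^0$ determines the constant and proves (a).

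*Proof of Theorem 0.2 in classical types.* Let $|H|=P$. Since $\binom{-h}2-\binom h2=h$, we have
$$Q(H)-Q(P)=\sum_{j;\,H_j<0}w_jP_j,\qquad Q(-H)-Q(P)=\sum_{j;\,H_j>0}w_jP_j.$$
Taking $H=P$ shows that $b_{E_P}=a_c+Q(P)$ in all three types. If $H\ne P$, the first sum is positive. In type $D$ the second is positive too, because $H_0=1$. This proves 0.2(b).

Now let $0\le P'\le P$ with $P'\ne P$. By parity, $P_j\ge P'_j+2$ for some $j\in[1,D]$. Hence $Q(P')<Q(P)$, so $b_{E_{P'}}<b_{E_P}$. Together with 1.5(b), this proves 0.2(a). ∎

**1.7.** For each type, consider the following sequence of unordered pairs and the following condition, with $i$ running over the positive integers.

| type | pairs | condition |
|---|---|---|
| $B$ | $\{\alpha_{i+1},\beta_i\}$ | (B): $\alpha_{i+1}\le\beta_i$ for all $i$ |
| $C$ | $\{\alpha_i+1,\beta_i\}$ | (C): $\beta_i\le\alpha_i+1$ for all $i$ |
| $D$ | $\{\alpha_i,\beta_i\}$ | (D): $\beta_i\le\alpha_i$ for all $i$ |

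In type $D$, a representation is said to satisfy (D) if one of its two labels does. We show:

(a) *Two representations have the same sequence of pairs if and only if they lie in the same list. A representation is almost special if and only if it satisfies the condition for its type.*

Write $X=\{x_1\prec x_2\prec\cdots\}$ and $\hat Y=\{y_1\prec y_2\prec\cdots\}$. These sets have the same cardinality. The pairs $\{x_i,y_i\}$ are the pairs in the table, reindexed and translated by fixed constants. In types $B,C$ there is one further pair containing $\pm\infty$, and it is determined by the others and by $n$.

Let $N_X(t),N_Y(t)$ count the members of $X,\hat Y$ which are $\preceq t$. The function $N_X+N_Y$ determines the family and is determined by it. The difference $N_Y-N_X$ equals $H_j$ for $z_j\preceq t\prec z_{j+1}$ and is zero elsewhere.

The sequences $\min_\prec(x_i,y_i)$ and $\max_\prec(x_i,y_i)$ have counting functions $\max(N_X,N_Y)$ and $\min(N_X,N_Y)$. So knowing the pairs is the same as knowing $N_X+N_Y$ and $|N_Y-N_X|$, that is, $c$ and $|H|$.

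Finally, the condition in the table says that $y_i\preceq x_i$ for all $i$. This is equivalent to $N_Y\ge N_X$, hence to $H\ge0$. In type $D$ the other label cannot satisfy (D), since $H_0=1$. Now (a) follows from 1.4(b).

**1.8.** Let $p=2$. We use the following results of Xue ([X09], [X09a], [X12]).

(a) *The groups $A(\xi)$ are elementary abelian 2-groups, and $(\xi,\phi)\mapsto E_{\xi,\phi}$ is a bijection from orbits of pairs onto $\hat W$. Two nondegenerate representations belong to the same nilpotent orbit exactly when they have the same sequence of pairs in 1.7. The one with $\phi=1$ is the one satisfying the condition for its type. A degenerate representation belongs to an orbit with $A(\xi)=1$.*

In [X12] this is expressed through similarity classes of symbols, in which consecutive entries of a row differ by at least $n+1$. With this spacing, entries from different pairs cannot coincide. So two such symbols have the same entries exactly when their sequences of pairs agree, and the distinguished symbol of a class is the one satisfying the condition in 1.7.

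*Proof of Theorem 0.5.* Everything is immediate for degenerate representations. For the others, comparing (a) with 1.7(a) gives

(b) $\quad\mathfrak S_2=\mathcal A'$

and proves 0.5(a). Since $A(\xi)$ is abelian, $H^{top}(\mathcal B_\xi)$ is the sum of the members of $L_E$, each taken once. So 0.5(b) follows from 1.5(b), 0.2(a) and 0.3(a). By 1.3(a),(b) we have $|\Gamma''/\Gamma'|=|L_E|=|A(\xi)|$. Both groups are elementary abelian, which proves 0.5(c). ∎

For example, the family with three members in type $D_4$ has paths $(1,0,1,0)$, $(1,0,-1,0)$, $(1,2,1,0)$. They give representations $E_8,E_6,E_2$, indexed here by dimension. There are two orbits, with $H^{top}$ equal to $E_8\oplus E_6$ and to $E_2$. The corresponding left cell representations are $E_8\oplus E_6$ and $E_2\oplus E_8$.

**1.9.** We show:

(a) $\quad\mathcal J(R)=\mathcal A'$.

We use the following standard facts ([L79], [L09a]). Bipartitions are added part by part.

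(i) Truncated induction from $W_k\times W_l$ to $W_{k+l}$ adds bipartitions.

(ii) If $(\alpha,\beta)$ satisfies (D), then $j_{W'_k}^{W_k}$ sends each constituent of $[\alpha,\beta]|_{W'_k}$ to $[\alpha,\beta]$.

(iii) We have $j_{S_k}^{W_k}(\mathrm{sgn})=[1^{\lceil k/2\rceil},1^{\lfloor k/2\rfloor}]$. Every irreducible representation of $S_k$ is obtained by truncated induction from the sign representation of a Young subgroup.

(iv) The special representations of $W_k$ are those satisfying both (B) and (C). Those of $W'_k$ are given by (D) together with $\alpha_{i+1}\le\beta_i+1$ for all $i$.

A closed subsystem of $R^\vee$ is a product of factors on disjoint sets of coordinates. The possible factors are as follows.

- If $R=B_n$, they have types $A$ and $C$.
- If $R=C_n$, they have types $A$ and $D$, with at most one further factor of type $B$.
- If $R=D_n$, they have types $A$ and $D$.

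In the last case we continue the truncated induction up to $W_n$.

The bipartitions in (iii) satisfy (B) and (D). Each of these two conditions is preserved under addition. Moreover (D) implies (C), and the sum of a bipartition satisfying (C) and one satisfying (D) satisfies (C). By (i)–(iv) and 1.7(a), we get $\mathcal J(R)\subset\mathcal A'$.

For the converse, write $(\alpha,\beta)=\sum_i(1^{\alpha_i^*},1^{\beta_i^*})$.

If (B) holds, then $\alpha_i^*\le\beta_i^*+1$, so each summand is special for a factor of type $C$.

If (D) holds, then $\beta_i^*\le\alpha_i^*$, so each summand comes through (ii) from a special representation of a factor of type $D$. This settles the nondegenerate representations in type $D$. The degenerate ones are special and so belong to $\mathcal J(R)$.

If (C) holds, remove the first column of $\beta$. What remains satisfies (D), and the removed column is the sign representation of a factor of type $B$. This proves (a).

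By [L09a], in every type $\mathfrak S_0$ consists of truncated inductions of special representations from subsystems of $R^\vee$ given by proper subsets of its extended Dynkin diagram. In particular

(b) $\quad\mathfrak S_0\subset\mathcal J(R)$ in every type.

In classical types $\mathfrak S_p=\mathfrak S_0$ for odd $p$. So (a), (b) and 1.8(b) prove Theorem 0.4 in these types.

## 2. Exceptional types

**2.1.** Now let $R$ be exceptional. Then $\Gamma=\Gamma_c$ is a symmetric group $S_n$ with $n\le5$. In types $G_2$ and $F_4$ we use the imbedding for which the members $(1,\sigma)$ of $c$ are Springer representations of the special orbit in characteristic 0; see [L84, 13.1] and [C, 13.2, 13.3].

For $x\in S_n$, let $P_x$ be the Young subgroup preserving each cycle of $x$. For $n\geq4$, let $g'_2=(12)(34)$, and let $\Delta_8$ be its centralizer.

By [L24, 2.2, 2.3], the groups $\Gamma'$ are the $P_x$, together with $\Delta_8$ if $n\ge4$. The list of $\Delta_8$ has the single member $(g'_2,\epsilon')$. The list of $P_x$ consists of all the other members of $c$ of the form $(x,\sigma)$, and its almost special member is $(x,1)$.

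Write $\rho_{\Gamma'}$ for the element of $Con_c^+$ attached to $\Gamma'$. By [L19, 0.2]:

(a) *The coefficient of $(x,\sigma)$ in $\rho_{\Gamma'}$ is the multiplicity of $\sigma$ in the permutation representation of $Z_\Gamma(x)$ on $(\Gamma/\Gamma')^x$.*

We take the following $b$-invariants from [L84, Ch. 4] or [C, 13.2].

The special member of a family has strictly the smallest $b$-invariant. For $n=3$, the $b$-invariants of $(1,1),(g_2,1),(g_3,1)$, where $g_k$ is a $k$-cycle, form one of the triples
$$(1,2,3),\ (7,8,9),\ (8,10,12),\ (16,17,18),\ (32,34,36),\ (37,38,39).$$
For $n=4,5$, the $b$-invariant of $(x,1)$ is $a_c+n-\nu(x)$. Here $\nu(x)$ is the number of cycles of $x$, counting fixed points, and $a_c=4,16$ respectively. The $b$-invariant of $(g'_2,\epsilon')$ is $12,24$ respectively. Consequently:

(b) *If $P_x$ is conjugate to a proper subgroup of $P_y$, then $b_{(x,1)}<b_{(y,1)}$. For $n\ge4$, $b_{(g'_2,\epsilon')}$ exceeds every $b_{(x,1)}$.*

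**2.2.** *Proof of Theorem 0.2.* First take $\Gamma'=\Delta_8$. Then $\Gamma/\Gamma'$ is the set of double transpositions, and three of them commute with $g_2'$. The centralizer of $g'_2$ fixes one of these, and its element $(12)$ exchanges the other two. So the permutation representation is $1+1+\eta$, where $\eta((12))=-1$. Since $(g'_2,\epsilon')$ occurs in $\rho_{\Delta_8}$ by [L24], we have $\epsilon'=\eta$, and its coefficient is $1$. The rest of 0.2(a) follows in this case from 2.1(b).

Next take $\Gamma'=P_y$. A Young subgroup contains $x$ if and only if it contains $P_x$. Hence
$$(\Gamma/P_y)^x=(\Gamma/P_y)^{P_x}.$$
For $x=g'_2$ this shows that $(12)$ acts trivially, so $(g'_2,\epsilon')$ does not occur in $\rho_{P_y}$. In general the fixed set is empty unless $P_x$ is conjugate to a subgroup of $P_y$.

For $x=y$ the fixed set is $N_\Gamma(P_y)/P_y$. The group $Z_\Gamma(y)$ acts transitively on it, since it induces every permutation of the cycles of $y$ of equal length. So $(y,1)$ has coefficient $1$. Now 0.2(a) follows from 2.1(b).

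Part (b) is clear for the list containing the special representation. The other lists with more than one member are
$$\{16_5,4_7\},\quad\{9_6,4_8\}\qquad\text{in type }F_4,$$
$$\{7168_{17},5600_{19},448_{25}\},\quad\{4200_{18},2688_{20}\},\quad\{3150_{18},1134_{20}\}\qquad\text{in type }E_8.$$
In each of them the almost special member is written first, and it has the smallest $b$-invariant. ∎

**2.3.** The nonspecial members of $\mathcal A'$ are those in the two columns below. This follows from 2.1 and the tables of families. For $E_6,E_7,E_8$ the set $\mathcal A'$ is also tabulated in [L24a, 1.5–1.7].

| type | I | II |
|---|---|---|
| $G_2$ | $2_2,\ 1_3$ | |
| $F_4$ | $16_5,\ 9_6,\ 6_6,\ 4_7,\ 2_{16}$ | $2_4,\ 1_{12}$ |
| $E_6$ | $15_4,\ 60_8,\ 10_9,\ 15_{16}$ | |
| $E_7$ | $35_4$, $280_8$, $70_9$, $216_9$, $84_{12}$, $216_{16}$, $280_{17}$, $70_{18}$, $15_{28}$, $35_{31}$ | $15_7,\ 84_{15}$ |
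| $E_8$ | $84_4$, $400_7$, $1344_8$, $448_9$, $1400_{11}$, $972_{12}$, $3200_{16}$, $7168_{17}$, $3150_{18}$, $4200_{18}$, $1344_{19}$, $2016_{19}$, $420_{20}$, $3200_{22}$, $840_{26}$, $700_{28}$, $1400_{29}$, $1050_{34}$, $175_{36}$, $1344_{38}$, $448_{39}$, $400_{43}$, $50_{56}$, $84_{64}$ | $50_8$, $1050_{10}$, $175_{12}$, $840_{14}$, $700_{16}$, $168_{24}$, $972_{32}$ |

In types $G_2,F_4$, an ambiguous entry of column I denotes the member of $\mathfrak S_0$ with that name. The two entries of column II in type $F_4$ are those on which reflections in long roots act trivially.

The known determination of the sets $\mathfrak S_p$ reads as follows.

(a) *$\mathfrak S_0$ consists of the special representations and column I. The set $\mathfrak S_2$ is obtained by adding column II, except for $175_{12}$. In type $E_8$, $\mathfrak S_3=\mathfrak S_0\cup\{175_{12}\}$. In all other cases $\mathfrak S_p=\mathfrak S_0$.*

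For $p=0$ see [C, 13.3]. For $(F_4,p=2)$ and $(G_2,p=3)$, where there are 18 and 5 orbits, see [X14] and [X17].

In the remaining cases $\mathfrak g^*$ is isomorphic to the Lie algebra of the adjoint group. The result is then due to Spaltenstein and Holt–Spaltenstein [HS]. It is stated in [L09, 3.5] relative to the corresponding sets for unipotent classes, for which see [L15]. (In the arXiv version of [L09, 3.5], the $E_7$ representation occurring for the Lie algebra but not for the group is once printed as $84'_a$. It is $15'_a=15_7$, as stated at the end of that subsection.)

Thus all assertions of Theorem 0.4 not involving $\mathcal J(R)$ hold. It remains to prove that $\mathcal J(R)=\mathcal A'$.

By transitivity, a nonspecial member of $\mathcal J(R)$ is obtained by truncated induction from a member of $\mathcal J(R_1)$, where $R_1^\vee$ is a maximal proper closed subsystem of $R^\vee$. These subsystems are classified in [BS]. For reducible systems, $\mathcal J$ and $\mathfrak S_p$ are formed factor by factor.

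**2.4.** We treat $E_6,E_7,E_8$ in this order, so that Theorem 0.4 is known for the factors of every proper subsystem. We use [L09, 3.2(b)]:

(a) *For simply laced $R$ and a prime $p$, the set $\mathfrak S_p(R)$ is the union of $\mathfrak S_0(R)$ and the sets $j_{W(R_1)}^W\mathfrak S_p(R_1)$. Here $R_1\ne R$ is obtained from the extended Dynkin diagram by deleting a vertex whose coefficient is a power of $p$.*

By (a), 1.9(b) and transitivity, $\mathfrak S_p\subset\mathcal J(R)$ for all $p$. Hence $\mathcal A'\subset\mathcal J(R)$.

For the reverse inclusion, let $R_1$ be a maximal proper closed subsystem. There are three cases.

If its root lattice has index 2, its factors have types $A,D,E_7$. Then $\mathcal J(R_1)=\mathfrak S_2(R_1)$, and (a) sends this set into $\mathfrak S_2(R)$.

If the index is $p=3$ or $5$, the factors have types $A,E_6$. Then $\mathcal J(R_1)=\mathfrak S_0(R_1)\subset\mathfrak S_p(R_1)$, and (a) sends this set into $\mathfrak S_p(R)$.

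Otherwise $R_1$ is the parabolic subsystem $D_5\subset E_6$ or $E_6\subset E_7$. Again $\mathcal J(R_1)=\mathfrak S_0(R_1)$. For $D_5$ this holds because $\mathfrak S_0$ is defined by (D) and the inequalities $\alpha_{i+1}\le\beta_i+2$, which are automatic in rank 5. Truncated induction from a parabolic subgroup preserves $\mathfrak S_0$ by [LS].

In each case the image lies in $\mathcal A'$, as required.

**2.5.** In type $G_2$ we have $\mathcal A'=\mathfrak S_0\subset\mathcal J(R)$. Only one representation lies outside $\mathcal A'$, and it has $b=3$. The maximal subsystems of $R^\vee$ are $A_2$ and $A_1A_1$. They supply only one representation with $b=3$, namely the sign representation of $A_2$. Since $\mathcal A'$ already has a member with $b=3$, we get $\mathcal J(R)=\mathcal A'$.

**2.6.** Finally let $R$ be of type $F_4$. Names of subsystems refer to $R^\vee$.

The two representations in column II are the truncated inductions of the sign representations of the closed subsystems $D_4$ and $4A_1$ of long coroots. With 1.9(b), this gives $\mathcal A'\subset\mathcal J(R)$.

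The seven representations outside $\mathcal A'$ have $b$-invariants $4,6,6,7,8,12,16$. The maximal subsystems are $B_4$, $C_3A_1$ and $A_2A_2$. By 1.9, the set $\mathcal J$ is given by (C) for the factor $B_4$ and by (B) for the factor $C_3$.

The representation with $b=4$ outside $\mathcal A'$ is trivial on the reflections in long coroots. Among the representations of the three subgroups with $b=4$, only $[\emptyset,4]$ of $B_4$ has this property. It violates (C). So this representation is not in $\mathcal J(R)$.

The members of the three sets $\mathcal J(R_1)$ with $b\in\{6,7,8,12,16\}$ are the following.

| subsystem | $b=6$ | $b=7$ | $b=12$ | $b=16$ |
|---|---|---|---|---|
| $B_4$ | $[211,\emptyset],\ [11,11]$ | $[111,1]$ | $[1111,\emptyset]$ | $[\emptyset,1111]$ |
| $C_3A_1$ | $[\emptyset,21]\boxtimes\mathrm{sgn}$ | | | |
| $A_2A_2$ | $\mathrm{sgn}$ | | | |

We claim that the three entries with $b=6$ in the first two rows have the same truncated induction to $W$.

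Both $[11,11]$ and $[\emptyset,21]\boxtimes\mathrm{sgn}$ come from the sign representation of a subsystem $B_2A_1A_1$ in which the factors $A_1$ are long. Such a subsystem is unique up to conjugacy, so these two entries give the same representation.

Next, the symmetric square of the reflection representation is $1\oplus9_2$, and $9_2$ restricts to $B_4$ as $[31,\emptyset]\oplus[2,2]$. Twist $9_2$ by the character which is $-1$ on reflections in long coroots and $1$ on the other reflections. The result is one of the two representations $9_6$, and its restriction is $[211,\emptyset]\oplus[11,11]$. So it is the truncated induction of both summands. This proves the claim.

No special representation of $W$ has $b\in\{6,7,8,12,16\}$. Therefore $\mathcal J(R)$ has at most $2,1,0,1,1$ members with these respective $b$-invariants. By 2.3, its subset $\mathcal A'$ has exactly these numbers of members. Hence $\mathcal J(R)=\mathcal A'$, and Theorem 0.4 is proved. ∎
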